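\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conditions}[theorem]{Conditions}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\Uf}{\mathfrak{U}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nb}{\overline{N}}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The Fitting class generated by $S_3$]{Split extensions, Lockett classes and the Fitting class generated by $S_3$}
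\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fitting class generated by the symmetric group $S_3$ is determined, which settles an old problem in the theory of finite soluble groups. It is shown that a Lockett class containing one non-nilpotent extension of an abelian $p$-group by a $q$-group contains all extensions of $p$-groups by $q$-groups. Together with transfer homomorphisms, this gives an explicit description of the Fitting class generated by any set of groups with abelian nilpotent residual. In particular, membership in the Fitting class generated by a metabelian group is decidable.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Fischer, Gasch\"utz and Hartley \cite{FGH}, \emph{Fitting classes} have been one of the main tools in the study of finite soluble groups. These are the classes closed under normal subgroups and under products of normal subgroups. They are formally dual to formations, but the duality is of no help when one asks which class a given group $G$ generates. The formation generated by $G$ consists of the quotients of its subdirect powers. To obtain the Fitting class $\Fit(G)$, one has to alternate the two closure operations indefinitely, and a group may enter only as a normal subgroup of a much larger one.

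For certain specially designed groups the class $\Fit(G)$ can be controlled by a method of Dark \cite{Dark}; see, for instance, \cite{McCann}. For the smallest non-nilpotent group, however, the problem of describing $\Fit(G)$ has to our knowledge remained open; we refer to \cite[Chapter XI]{DH} for its background. An obvious upper bound for $\Fit(S_3)$ is the class $\Sf_3\Sf_2$, where $\Sf_p\Sf_q$ denotes the class of extensions of $p$-groups by $q$-groups. The difficulty is to find lower bounds.

The problem has two parts. Lockett \cite{Lockett} associated with each Fitting class $\Ff$ the smallest Fitting class $\Ff^*\supseteq\Ff$ whose radical preserves direct products, its \emph{Lockett closure}. The difference between $\Ff$ and $\Ff^*$ is of an abelian nature. There are good methods for studying it, due to Lausch \cite{Lausch}, Bryce and Cossey \cite{BC75}, Laue, Lausch and Pain \cite{LLP}, and Berger \cite{Berger}. What has been missing is the class $\Fit(S_3)^*$.

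Metanilpotent Fitting classes are well understood once a further closure property is assumed. Hawkes \cite{Hawkes70} classified those which are formations, Bryce and Cossey \cite{BC74} treated weaker hypotheses, and Berger, Bryce and Cossey \cite{BBC} showed that closure under quotients leads to the same classes. Without such an assumption, the closest earlier results we know of are those of Johnsen and Laue \cite{JL}, Hawkes \cite{Hawkes80} and Bryce \cite{Bryce}, which place particular families of groups in the class generated by a given one, or in its Lockett closure. (We have not had these last three papers at hand, and no proof below depends on them.)

In the present article we prove that
\[
\Fit(S_3)^*=\Sf_3\Sf_2 .
\]
More generally, $\Fit(G)^*=\Sf_p\Sf_q$ whenever $G$ is a non-nilpotent extension of an abelian $p$-group by a $q$-group. From this we deduce a complete description of the Fitting class generated by any set of groups with abelian nilpotent residual, hence by any set of metabelian groups.

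Let us indicate the method. Call a $q$-automorphism $t$ of a $p$-group $P$ \emph{admissible} if $P\rtimes\langle t\rangle$ lies in the class under consideration. It turns out that admissibility is unchanged when a suitable abelian kernel of a \emph{split} extension is added or removed. An arbitrary $p$-group has no such kernels, and it may have hardly any $q$-automorphisms besides $t$. We therefore take $q^4$ copies of $P$, join them by an abelian group of cross terms, and factor out a central subgroup, chosen so that the diagonal subgroups become simpler than $P$. An induction then shows that the translations permuting the copies are admissible. Hence so is a certain commutator, which acts non-trivially on only some of the copies. On the normal subgroup formed by these copies and the cross terms, the central relations merely eliminate redundant generators, and the return to $P$ involves split extensions only.

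Here is the resulting answer for $S_3$. Given a $3$-group $U$, let $\Delta(U)$ be the largest abelian quotient of $\Aut(U)$ in which all automorphisms $\alpha$ with $[U,\alpha]\neq U$ become trivial. If $P$ is a normal Sylow $3$-subgroup of a group $H$, then each $g\in H$ permutes the subgroups $X\cong U$ of $P$ by conjugation. Choose one $X$ in each orbit, write $n_X$ for the length of that orbit, and put
\[
\theta_U(g)=\prod_X\big[\,g^{n_X}|_X\,\big]\in\Delta(U).
\]
Then
\[
\Fit(S_3)=\{H\in\Sf_3\Sf_2 \mid \theta_U(H)=1 \text{ for all $3$-groups $U$ with } |U|\geq 9\}.
\]
For instance, if $t$ is any $2$-automorphism of any $3$-group $P$, then the group $(P\times P)\rtimes\langle(t,t^{-1})\rangle$ can be built from $S_3$ by normal products and normal subgroups alone.

\vspace{4mm}

\noindent{\bf Structure of the article.}
In Section \ref{prelim} we collect the facts on Fitting classes and Lockett classes that will be used, and translate them into the language of admissible automorphisms.

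Section \ref{splitsection} contains two criteria for admissibility, one concerning split extensions (Proposition \ref{split}) and one concerning fixed points (Proposition \ref{fixed}).

In Section \ref{graphsection} we construct groups from copies of a given one indexed by a directed graph, and reduce the admissibility of a given automorphism to that of a group of translations (Proposition \ref{reduction}).

This reduction is applied twice in Section \ref{lockettsection}. It first lowers the exponent of an abelian group (Proposition \ref{exponent}), and then leads from elementary abelian groups to arbitrary $p$-groups (Theorem \ref{main}).

In Section \ref{fittingsection} we bring in the transfer and describe the Fitting classes generated by groups with abelian nilpotent residual (Theorem \ref{generated}). We end with the examples of $S_3$, of $A_4$ and of the dihedral groups.

\tableofcontents

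\section{Preliminaries}\label{prelim}

\subsection*{Fitting classes and Lockett classes}
All classes considered consist of finite soluble groups and are closed under isomorphisms. A \emph{Fitting class} is a non-empty class $\Ff$ which is closed under normal subgroups and contains every group that is a product of two normal subgroups in $\Ff$. Each group $G$ then has a largest normal subgroup $G_\Ff$ in $\Ff$, and a subnormal subgroup of $G$ lies in $\Ff$ if and only if it is contained in $G_\Ff$. The \emph{characteristic} of $\Ff$ is the set $\pi$ of primes dividing the order of some group in $\Ff$, and $\Ff$ contains all nilpotent $\pi$-groups \cite[Section IX.1]{DH}.

A \emph{Lockett class} is a Fitting class such that $(G\times H)_\Ff=G_\Ff\times H_\Ff$ for all $G$ and $H$. We need the following results of Lockett (\cite{Lockett}, see also \cite[Section X.1]{DH}).

\begin{theorem}\label{lockett}
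Let $\Ff$ be a Fitting class, and let $\Ff^*$ be the class of groups $G$ such that $(G\times G)_\Ff$ projects onto both factors. Then $\Ff^*$ is the smallest Lockett class containing $\Ff$. If $G\in\Ff^*$, then $(g,g^{-1})\in(G\times G)_\Ff$ for every $g\in G$.
\end{theorem}

In particular, every group in $\Ff^*$ is a quotient of a group in $\Ff$, so that the two classes have the same characteristic.

\subsection*{Admissible automorphisms}
When a $q$-group $Q$ acts on a group $P$ of order prime to $q$, we freely use that $[P,Q,Q]=[P,Q]$, and that $C_P(Q)$ maps onto the fixed points of $Q$ in every $Q$-invariant quotient of $P$.

\begin{definition}
Let $\Ff$ be a Fitting class, $q$ a prime in its characteristic, and $P\in\Ff$ a nilpotent group of order prime to $q$. An element $x$ of a $q$-group acting on $P$ is \emph{admissible} on $P$ (with respect to $\Ff$) if $P\rtimes\langle x\rangle\in\Ff$. A subgroup is admissible if all its elements are.
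\end{definition}

\begin{lemma}\label{rules}
Let a $q$-group $Q$ act on $P$, and let $x\in Q$.
\begin{enumerate}
\item The admissible elements form a normal subgroup $Q_0$ of $Q$, and $(P\rtimes Q)_\Ff=PQ_0$. The admissibility of $x$ depends only on the automorphism it induces.
\item If $R$ is an $x$-invariant subgroup of $P$ containing $[P,x]$, then $x$ is admissible on $P$ if and only if it is admissible on $R$.
\item If $x_1$ and $x_2$ are admissible on $P_1$ and $P_2$, then $(x_1,x_2)$ is admissible on $P_1\times P_2$. The converse holds if $\Ff$ is a Lockett class.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The radical of $P\rtimes Q$ contains $P$. As $P\langle x\rangle$ is subnormal, the radical contains $x$ precisely when $x$ is admissible. This proves the first assertion. Elements acting trivially are admissible. If $\overline{x}$ is the automorphism induced by $x$, let $\langle x\rangle\times\langle\overline{x}\rangle$ act through its second factor. Then $(x,1)$ is admissible, so $(x,\overline{x})$ is admissible if and only if $(1,\overline{x})$ is.

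(2) The subgroup $[P,x]\langle x\rangle$ is normal in $P\rtimes\langle x\rangle$ with nilpotent quotient. Hence $R\langle x\rangle$ is subnormal, and both conditions say that $x$ lies in the radical of $P\rtimes\langle x\rangle$.

(3) The first assertion follows from (1) and (2), since $(x_1,x_2)=(x_1,1)(1,x_2)$. For the converse, apply (1) and the Lockett property to $(P_1\rtimes\langle x_1\rangle)\times(P_2\rtimes\langle x_2\rangle)$.
\end{proof}

\subsection*{Abelian groups with an automorphism of order $q$}
Until the end of Section \ref{lockettsection}, $p$ and $q$ are distinct primes in the characteristic of a Fitting class $\Ff$. Let $\zeta$ be a primitive $q$-th root of unity over the $p$-adic integers, and put $\Oc=\Z_p[\zeta]$. This is a discrete valuation ring with maximal ideal $p\Oc$. For $e\geq1$, the finite ring $\Oc_e=\Oc/p^e\Oc$ is local and self-injective. Thus finite free $\Oc_e$-modules are injective, and their direct summands are free. Since $q$ is invertible, a finite free $\Oc_e$-module with a linear action of an elementary abelian $q$-group is a direct sum of invariant free submodules of rank one, on which the group acts through powers of $\zeta$.

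The group ring $\Z_p[C_q]$ is a product of $\Z_p$ and of copies of $\Oc$. Hence a finite abelian $p$-group $P$ with an automorphism $t$ of order $q$ has a $t$-invariant decomposition
\begin{equation}\label{decomposition}
P\cong C_P(t)\oplus\Oc_{e_1}\oplus\dots\oplus\Oc_{e_r},
\end{equation}
where $t$ acts on each $\Oc_{e_i}$ as a non-trivial power of $\zeta$. We consider the condition
\begin{enumerate}
\item[$(A_e)$] multiplication by $\zeta$ is admissible on $\Oc_e$.
\end{enumerate}
Lemma \ref{rules} immediately gives the following.

\begin{lemma}\label{abelian}
\begin{enumerate}
\item Under $(A_e)$, every linear automorphism $t$ of a finite free $\Oc_e$-module with $t^q=1$ is admissible. Under $(A_1)$, every automorphism of order $q$ of an elementary abelian $p$-group is admissible.
\item If $\Ff$ is a Lockett class and the automorphism $t$ in \eqref{decomposition} is admissible, then $(A_{e_i})$ holds for every $i$.
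\end{enumerate}
\end{lemma}

\section{Split extensions and fixed points}\label{splitsection}

A split extension of a module has an automorphism which is trivial on the complement and scalar on the kernel. We first use it to remove the kernel, one layer at a time.

\begin{proposition}\label{split}
Assume $(A_e)$. Let $P=M\rtimes R$ be a $p$-group, and let $t$ be an automorphism of $P$ with $t^q=1$ which leaves $M$ and $R$ invariant. Suppose that $M$ is an $\Oc_e$-module on which $R$ and $t$ act linearly, and that it has a series of invariant submodules whose factors are free and centralised by $R$. Then $t$ is admissible on $P$ if and only if it is admissible on $R$.
\end{proposition}
\begin{proof}
The module $M$ is free, and we use induction on its rank. Let $M\neq0$. After refining the series we may assume that its top factor $M/M_1$ has rank one, so that $t$ acts on it as $\zeta^j$ for some $j$. Let $v$ be the automorphism of $P$ which is trivial on $R$ and multiplies $M$ by $\zeta$. It commutes with $t$, and it is admissible because $[P,v]=M$. Hence $t$ is admissible on $P$ if and only if $t'=tv^{-j}$ is.

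The subgroup $M_1R$ is normal in $P$, and $t'$ centralises the quotient $M/M_1$. By Lemma \ref{rules}(2), $t'$ is admissible on $P$ if and only if it is admissible on $M_1R$. By induction this is equivalent to its admissibility on $R$, where it agrees with $t$.
\end{proof}

Our second criterion concerns an elementary abelian group of operators.

\begin{proposition}\label{fixed}
Let $D\neq1$ be an elementary abelian $q$-group acting on a $p$-group $P$. Let $P=P_0\geq\dots\geq P_n=1$ be a $D$-invariant central series, each of whose factors is centralised by some subgroup of index $q$ in $D$. Suppose that $D$ is admissible on $C_{P_i}(D_0)$ for every $i$ and every subgroup $D_0$ of index $q$. Then $D$ is admissible on $P$.
\end{proposition}
\begin{proof}
We prove by downward induction on $i$ that $D$ is admissible on $P_i$. Let $i<n$, choose $D_0$ of index $q$ centralising $P_i/P_{i+1}$, and put
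\[
R_j=C_{P_i}(D_0)\,P_j\qquad(i<j\leq n).
\]
These subgroups are $D$-invariant, and $R_{i+1}=P_i$. Since $[R_j,D_0]\leq P_j$, the induction hypothesis and Lemma \ref{rules}(2) show that $D_0$ is admissible on each $R_j$.

By assumption $D$ is admissible on $R_n$. Suppose that it is admissible on $R_{j+1}$, where $i<j<n$. If $D_0$ centralises $P_j/P_{j+1}$, then $R_j=R_{j+1}$. Otherwise this factor is centralised by some $x\in D\setminus D_0$. As the factor is central, $R_{j+1}$ is normal in $R_j=R_{j+1}P_j$, and $[R_j,x]\leq R_{j+1}$. So $x$ is admissible on $R_j$, and therefore so is $D=\langle D_0,x\rangle$. Continuing in this way we reach $R_{i+1}=P_i$.
\end{proof}

\section{Groups associated with directed graphs}\label{graphsection}

In this section $\Ff$ is a Lockett class satisfying $(A_e)$, and tensor products are taken over $\Oc_e$. If $J$ is a finite nilpotent associative $\Oc_e$-algebra, then $1+J$ is a $p$-group under multiplication. We fix data $(k,A,t,E)$ as follows.

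\begin{conditions}\label{data}
\begin{enumerate}
\item $k\geq2$, and $A$ is a finite associative $\Oc_e$-algebra with $A^{k+1}=0$ such that all the modules $A^i/A^{i+1}$ are free;
\item $t$ is an automorphism of $A$ with $t^q=1$ and without non-zero fixed points on $V=A/A^2$;
\item $E$ is a $t$-invariant subgroup of $1+A$ containing $1+A^k$.
\end{enumerate}
\end{conditions}

Our aim is a sufficient condition for $t$ to be admissible on $E$. Put
\[
W=V\otimes(A^{k-1}/A^k)\ \subseteq\ V\otimes(A/A^k),
\]
and let $\mu\colon W\to A^k$ be induced by the multiplication. For $i,j\in\F_q$, let $W_{ij}$ be the summand of $W$ on which $t\otimes1$ acts as $\zeta^i$ and $1\otimes t$ as $\zeta^j$. These summands are free, and $W_{0j}=0$. Define
\[
W^{\circ}=\bigoplus_{i+j=0}W_{ij},\qquad B=\big(V\otimes(A/A^k)\big)/W^{\circ}.
\]
Multiplication on the second factor makes $B$ a right $A$-module, with $BA^{k-1}=0$. The factors of the series $B\supseteq BA\supseteq BA^2\supseteq\cdots$ are free, and the operators $t^i\otimes t^j$ act on $B$. For $a,a'\in A$ we write $a\otimes a'$ for the corresponding element of $B$.

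Let $X$ be a finite directed graph without loops or repeated arrows. We denote by $J(X)$ the module of pairs $(a,b)$, where $a$ assigns an element $a_\omega\in A$ to each vertex $\omega$, and $b$ assigns an element $b_{\omega\omega'}\in B$ to each arrow $\omega\to\omega'$. The product $(a,b)(a',b')$ is defined to have the coordinates
\[
a_\omega a'_\omega\qquad\text{and}\qquad a_\omega\otimes a'_{\omega'}+b_{\omega\omega'}a'_{\omega'}.
\]
This product is associative: since $A^2$ vanishes in $V$, both bracketings of a triple product have the arrow coordinates $a_\omega\otimes a'_{\omega'}a''_{\omega'}+b_{\omega\omega'}a'_{\omega'}a''_{\omega'}$. As $BA^{k-1}=0$, a product of $k$ elements $(a^{(1)},b^{(1)}),\dots,(a^{(k)},b^{(k)})$ has the coordinates
\begin{equation}\label{kfold}
a^{(1)}_\omega\cdots a^{(k)}_\omega\qquad\text{and}\qquad a^{(1)}_\omega\otimes a^{(2)}_{\omega'}\cdots a^{(k)}_{\omega'}.
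\end{equation}
In particular $J(X)^{k+1}=0$, and we obtain a $p$-group
\[
N(X)=\{1+(a,b)\in1+J(X)\mid 1+a_\omega\in E\text{ for all vertices }\omega\}.
\]
The automorphisms of $X$ act on $J(X)$ and $N(X)$. Moreover, each function $h$ from the vertices to $\F_q$ defines an automorphism $t^h$, which acts as $t^{h(\omega)}$ on the coordinate at $\omega$ and as $t^{h(\omega)}\otimes t^{h(\omega')}$ on the coordinate at $\omega\to\omega'$.

For a set $S$ of vertices, let $J^S$ be the ideal of $J(X)$ defined by $a_\omega=0$ for all $\omega\notin S$, and put $N^S=N(X)\cap(1+J^S)$. If $h$ vanishes outside $S$, then $t^h$ centralises $N(X)/N^S$, that is,
\begin{equation}\label{support}
[N(X),t^h]\leq N^S.
\end{equation}

\begin{lemma}\label{restriction}
Suppose that $h$ vanishes outside $S$, and let $X_S$ be the subgraph induced on $S$. Then $t^h$ is admissible on $N(X)$ if and only if it is admissible on $N(X_S)$.
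\end{lemma}
\begin{proof}
By \eqref{support} we may replace $N(X)$ with $N^S$. Extension by zero makes $J(X_S)$ a subalgebra of $J^S$. It is a complement to the ideal $M$ of elements supported on the arrows outside $X_S$, and $M^2=0$. Thus $N^S=(1+M)\rtimes N(X_S)$, where $1+M\cong M$ is a direct sum of copies of $B$. Conjugation acts linearly on $M$ and centralises the factors of the series given by the submodules $BA^i$. We conclude by Proposition \ref{split}.
\end{proof}

\begin{lemma}\label{doubling}
If $t^h$ is admissible on $N(X)$ for some $X$ and some $h\neq0$, then $t$ is admissible on $E$.
\end{lemma}
\begin{proof}
Choose a vertex $\alpha$ with $c=h(\alpha)\neq0$. Form a graph $X^+$ by adding a vertex $\alpha'$ which has arrows to and from the same vertices as $\alpha$, with no arrow between $\alpha$ and $\alpha'$. Put $h(\alpha')=0$. By Lemma \ref{restriction}, $t^h$ is admissible on $N(X^+)$. The transposition of $\alpha$ and $\alpha'$ is an automorphism of $X^+$. If it transforms $h$ into $h'$, then $t^{h'}$ is admissible as well, and hence so is $t^{h-h'}$. Now $h-h'$ vanishes outside $\{\alpha,\alpha'\}$, so Lemma \ref{restriction} shows that $(t^c,t^{-c})$ is admissible on $E\times E$. It remains to apply Lemma \ref{rules}(3).
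\end{proof}

We now choose a particular graph, the complete directed graph on $\Omega=\F_q^4$, and write $J=J(\Omega)$ and $N=N(\Omega)$. Put
\[
\varphi(\omega)=\omega_1\omega_2+\omega_3\omega_4,\qquad \ell(\omega)=\omega_4,\qquad \Omega_0=\ker\ell,
\]
and let $T$ be the space of functions on $\Omega$ spanned by $\varphi$ and the affine functions. It is invariant under translations, so the $q$-group $Q=T\rtimes\Omega$ acts on $J$ and $N$. We write $t^h$ and $\sigma_u$ for the elements of $Q$ given by $h\in T$ and $u\in\Omega$. Then
\begin{equation}\label{commutator}
\sigma_u^{-1}\,t^h\,\sigma_u\,t^{-h}=t^{h(\,\cdot\,+u)-h}.
\end{equation}
The choice of $\varphi$ is explained by the following lemma.

\begin{lemma}\label{functions}
Let $i,j\in\F_q$ with $i\neq0$ and $i+j\neq0$, and let $\Sc_{ij}$ be the $\Oc_e$-module spanned by the functions
\[
\Omega\times\Omega\to\Oc_e,\qquad(\omega,\omega')\mapsto\zeta^{\,ih(\omega)+jh(\omega')}\qquad(h\in T).
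\]
Then $\Sc_{ij}$ is free. An element of $\Sc_{ij}$ is zero as soon as it vanishes at all pairs $(\omega,\omega')$ with $\omega'\in\Omega_0$ and $\omega\neq\omega'$.
\end{lemma}
\begin{proof}
By Fourier inversion, the characters $\zeta^L$, with $L$ a linear form, are a basis of the module of functions $\Omega\to\Oc_e$. If $j=0$, then $\Sc_{ij}$ therefore consists of all functions of $\omega$ alone, and both assertions are clear.

Let $j\neq0$, and put $\psi(\omega,\omega')=i\varphi(\omega)+j\varphi(\omega')$. Every element of $\Sc_{ij}$ has the form
\[
f(\omega,\omega')=\sum_{m\in\F_q}\zeta^{\,m\psi(\omega,\omega')}\,g_m(i\omega+j\omega'),
\]
and the functions $g_m\colon\Omega\to\Oc_e$ may be chosen arbitrarily. Both assertions will follow if we show that all the $g_m$ are zero when $f$ vanishes at the given pairs.

Fix $u\in\Omega$, let $\omega'$ run through $\Omega_0$, and put $\omega=(u-j\omega')/i$. Then
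\[
\psi(\omega,\omega')=\kappa\,\omega'_1\omega'_2+c_1\omega'_1+c_2\omega'_2+c_3\omega'_3+c_0,\qquad \kappa=j(i+j)/i\neq0,
\]
for certain constants $c_0,\dots,c_3$. Fix $\omega'_2$ with $\kappa\omega'_2+c_1\neq0$. For each choice of $\omega'_3$, the expression then takes every value $c\in\F_q$ as $\omega'_1$ varies. So each $c$ is taken at least twice, whereas $\omega=\omega'$ happens only for $\omega'=u/(i+j)$. It follows that $\sum_m\zeta^{mc}g_m(u)=0$ for all $c$, whence $g_m(u)=0$ for all $m$.
\end{proof}

Let $Y$ be the submodule of $J$ whose elements have all vertex coordinates in $A^k$ and all arrow coordinates in $W/W^{\circ}$. It annihilates $J$ on both sides, and $1+Y\leq N$. For $w\in W$, let $\partial(w)\in Y$ have all vertex coordinates equal to $\mu(w)$ and all arrow coordinates equal to $w+W^{\circ}$. Define
\[
K=\sum_{h\in T}t^h\partial(W),\qquad \Nb=N/(1+K)\ \leq\ 1+J/K.
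\]
The translations fix each $\partial(w)$, so $K$ is a $Q$-invariant ideal and $Q$ acts on $\Nb$.

\begin{lemma}\label{independent}
Let $(a,b)\in K$. If $a_{\omega'}=0$ and $b_{\omega\omega'}=0$ for all $\omega'\in\Omega_0$ and all $\omega\neq\omega'$, then $(a,b)=0$.
\end{lemma}
\begin{proof}
Write $(a,b)=\sum_ht^h\partial(w_h)$, let $w_{h,ij}$ be the component of $w_h$ in $W_{ij}$, and put
\[
f_{ij}(\omega,\omega')=\sum_{h\in T}\zeta^{\,ih(\omega)+jh(\omega')}\,w_{h,ij}\qquad(i\neq0).
\]
Identifying $W/W^\circ$ with $\bigoplus_{i+j\neq0}W_{ij}$, we have
\[
a_\omega=\sum_{i,j}\mu\big(f_{ij}(\omega,\omega)\big),\qquad b_{\omega\omega'}=\sum_{i+j\neq0}f_{ij}(\omega,\omega').
\]
For $i+j\neq0$, Lemma \ref{functions} applies to the coordinates of $f_{ij}$ in a basis of $W_{ij}$ and gives $f_{ij}=0$. Thus $b=0$. For $i+j=0$, the value $f_{ij}(\omega,\omega)$ does not depend on $\omega$. Hence $a_\omega$ does not depend on $\omega$, and it vanishes on $\Omega_0$.
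\end{proof}

We can now prove the reduction announced in the introduction.

\begin{proposition}\label{reduction}
If the group $\Omega$ of translations is admissible on $\Nb$, then $t$ is admissible on $E$.
\end{proposition}
\begin{proof}
The elements of $Q$ which are admissible on $\Nb$ form a normal subgroup. By \eqref{commutator}, with $h=\varphi$ and $u=(0,0,1,0)$, this subgroup contains $\tau=t^\ell$. Put $S=\Omega\setminus\Omega_0$ and $K^S=K\cap J^S$. By \eqref{support} and Lemma \ref{rules}(2), $\tau$ is admissible on the image $N^S/(1+K^S)$ of $N^S$ in $\Nb$.

Let $C\subseteq J^S$ consist of the elements supported on the arrows that end in $\Omega_0$, and let $J_1\subseteq J^S$ consist of the elements vanishing on these arrows. The multiplication formula shows that $C$ annihilates $J^S$ on both sides and that $J^SJ^S\subseteq J_1$. We thus have $\tau$-invariant direct decompositions
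\[
J^S=J_1\times C,\qquad N^S=N_1\times(1+C),
\]
where $N_1=N\cap(1+J_1)$.

By Lemma \ref{independent}, the projection $K^S\to C$ is injective. If $C_0$ is its image, then $K^S=\{(\lambda(c),c)\mid c\in C_0\}$ for a linear map $\lambda\colon C_0\to Y\cap J_1$ commuting with $\tau$. The module $Y\cap J_1$ is a direct sum of copies of $A^k$ and $W/W^{\circ}$, so it is free, hence injective. Therefore $\lambda$ extends to $C$, and by averaging over $\langle\tau\rangle$ we may assume that the extension commutes with $\tau$. The map
\[
(y,c)\mapsto(y-\lambda(c),c)
\]
is then an automorphism of the algebra $J^S$ which commutes with $\tau$ and carries $K^S$ onto $C_0$. It preserves $N^S$, since $1+Y\leq N$. Consequently there is a $\tau$-equivariant isomorphism
\[
N^S/(1+K^S)\cong N_1\times(C/C_0).
\]
By Lemma \ref{rules}(3), $\tau$ is admissible on $N_1$. It is also admissible on the free module $C$, hence on $N^S$, and hence on $N$ by \eqref{support}. Lemma \ref{doubling} completes the proof.
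\end{proof}

\begin{remark}\label{indexq}
The hypothesis will be verified by applying Proposition \ref{fixed} to the elementary abelian subgroup $D=\langle z\rangle\times\Omega$ of $Q$, where $z=t^{1}$ corresponds to the constant function $1$. A subgroup $D_0$ of index $q$ in $D$ either contains $z$, or has the form $\{\sigma_uz^{L(u)}\mid u\in\Omega\}$ for a linear form $L$. In the second case, \eqref{commutator} shows that $t^L$ normalises $D$ and conjugates $\Omega$ onto $D_0$.
\end{remark}

\section{Lockett classes containing a group with abelian residual}\label{lockettsection}

As a first application we show that the exponent in condition $(A_e)$ can be lowered. We believe that this step is in essence contained in Bryce's work \cite{Bryce}, and we claim no novelty for its statement. It is not needed for $S_3$, where $(A_1)$ holds from the start.

\begin{proposition}\label{exponent}
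A Lockett class satisfying $(A_e)$ for some $e$ satisfies $(A_1)$.
\end{proposition}
\begin{proof}
Assuming $(A_e)$ with $e\geq2$, we shall find $e'<e$ such that $(A_{e'})$ holds. Write $\varepsilon(y)=\sum_{i<p}y^i/i!$ for the truncated exponential. If $y^p=0$, then $\lambda\mapsto\varepsilon(\lambda y)$ is a homomorphism on the additive group of $\Oc_e$. Hence
\[
k=p,\qquad A=x\Oc_e[x]/(x^{p+1}),\qquad t(x)=\zeta x,\qquad E=\{\varepsilon(\lambda x)+\nu x^p\mid\lambda,\nu\in\Oc_e\}
\]
satisfy Conditions \ref{data}. Here $W=W_{1,p-1}$ has rank one, $\mu$ is an isomorphism, and $W^\circ=0$ because $q\nmid p$. Treating the vertices as diagonal pairs, we identify $Y$ with the module of functions $\Omega\times\Omega\to\Oc_e$, and $K$ with $\Sc_{1,p-1}$. By Lemma \ref{functions}, $K$ is free, hence a direct summand of $Y$.

Let $M$ be the image in $J/K$ of the ideal of all $(a,b)$ with every $a_\omega$ in $A^p$. Then $M^2=0$. The total degree in $x$ grades $M$ by free $Q$-invariant modules, and $\Nb$ centralises the factors of the associated filtration. The parameters $\lambda$ at the vertices identify $\Nb/(1+M)$ with $\Oc_e^{\,\Omega}$, on which $z$ acts as $\zeta$ and $\Omega$ acts by translations. This module is a direct sum of $D$-submodules of rank one, one for each character of $D$ with value $\zeta$ at $z$. We obtain a central series $(P_i)$ of $\Nb$ by first omitting these summands one at a time, and then following the filtration of $M$, refined so as to have $D$-invariant free factors of rank one.

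Let $D_0$ have index $q$ in $D$. Its fixed points on $\Oc_e^{\,\Omega}$ are zero if $z\in D_0$, and form one of the summands otherwise. So either $C_{P_i}(D_0)$ is a free module inside $1+M$, on which $D$ is admissible by Lemma \ref{abelian}, or $z\notin D_0$ and $C_{P_i}(D_0)=C_{\Nb}(D_0)$. In the latter case we may assume that $D_0=\Omega$, by Remark \ref{indexq}. Let $y\in J/K$ be the class of the element with all vertex coordinates $x$ and all arrow coordinates $0$. By \eqref{kfold} we have $y^p=0$, so that
\[
C_{\Nb}(\Omega)=(1+C_M(\Omega))\rtimes\{\varepsilon(\lambda y)\mid\lambda\in\Oc_e\}.
\]
On the complement, which is isomorphic to $\Oc_e$, the element $z$ acts as $\zeta$. By Proposition \ref{split}, $z$ is admissible on $C_{\Nb}(\Omega)$, and hence so is $D$. Propositions \ref{fixed} and \ref{reduction} now show that $t$ is admissible on $E$.

It remains to examine the abelian group $E$. It has order $p^{2fe}$, where $p^f=|\Oc_1|$, and $C_E(t)=1$ since $t$ multiplies $\lambda$ by $\zeta$ and $\nu$ by $\zeta^p$. Comparison with the exponential series in characteristic zero gives
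\[
\big(\varepsilon(\lambda x)+\nu x^p\big)^n=\varepsilon(n\lambda x)+\Big(\frac{n^p-n}{p!}\,\lambda^p+n\nu\Big)x^p .
\]
As $e\geq2$, the equation $p\lambda=0$ implies $\lambda^p=0$. So the elements of order dividing $p$ are those with $p\lambda=p\nu=0$, and $E$ has rank $2f$. For $n=p^e$ the number $(n^p-n)/p!$ has $p$-adic valuation $e-1$, so $\varepsilon(x)$ has order greater than $p^e$. Thus one of the $2f$ cyclic factors of $E$ has order less than $p^e$. Some $\Oc_{e'}$ with $e'<e$ therefore occurs in the decomposition \eqref{decomposition} of $E$, and $(A_{e'})$ holds by Lemma \ref{abelian}(2).
\end{proof}

The second application is the central result of this article.

\begin{theorem}\label{main}
Let $p$ and $q$ be distinct primes. If a Lockett class $\Ff$ contains a non-nilpotent extension of an abelian $p$-group by a $q$-group, then $\Sf_p\Sf_q\subseteq\Ff$.
\end{theorem}
\begin{proof}
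By Lemma \ref{rules}(1), some automorphism of order $q$ of an abelian $p$-group is admissible. Lemma \ref{abelian}(2) and Proposition \ref{exponent} give $(A_1)$. We work over the field $\F=\Oc_1$.

Let $\Uf_k$ be the class of groups which embed in $1+J$ for some finite $\F$-algebra $J$ with $J^{k+1}=0$. It is closed under subgroups. Every $p$-group $P$ lies in some $\Uf_k$, since the augmentation ideal $I$ of $\F P$ is nilpotent. We prove by induction on $k$ that every automorphism $t$ of order $q$ of a group $P\in\Uf_k$ is admissible. The groups in $\Uf_1$ are elementary abelian, so for $k=1$ this is Lemma \ref{abelian}(1).

Let $k\geq2$. By Lemma \ref{rules}(2) we may assume that $P=[P,t]$. Put $A=I/I^{k+1}$. An embedding of $P$ as in the definition of $\Uf_k$ extends to an algebra homomorphism on $\F P$ which kills $I^{k+1}$. Hence $P$ embeds in $1+A$, compatibly with $t$. Moreover $A/A^2\cong\F\otimes_{\F_p}P/\Phi(P)$, and $t$ has no non-zero fixed points on this space because $P=[P,t]$. Thus Conditions \ref{data} hold with $E=P(1+A^k)$. We form $J$, $K$ and $\Nb$ as in Section \ref{graphsection}.

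We claim that $C_{\Nb}(D_0)\in\Uf_{k-1}$ for every subgroup $D_0$ of index $q$ in $D$. Since
\[
C_{\Nb}(D_0)\leq1+C_{J/K}(D_0)
\]
and $C_{J/K}(D_0)$ is the image of $C_J(D_0)$, it suffices to show that $C_J(D_0)^k\subseteq K$. If $z\in D_0$, then the vertex coordinates of every element of $C_J(D_0)$ lie in $A^2$, and the products \eqref{kfold} vanish. Otherwise we may assume that $D_0=\Omega$, by Remark \ref{indexq}. The vertex coordinates of an element of $C_J(\Omega)$ do not depend on the vertex, so the product \eqref{kfold} is
\[
\partial\big(a^{(1)}\otimes a^{(2)}\cdots a^{(k)}\big)\in K.
\]
This proves the claim.

By induction, $D$ is admissible on every $D$-invariant subgroup of each $C_{\Nb}(D_0)$. Choose a $D$-invariant central series of $\Nb$ whose factors are irreducible $\F_pD$-modules. Each factor is centralised by a subgroup of index $q$, so Proposition \ref{fixed} shows that $D$ is admissible on $\Nb$. By Proposition \ref{reduction}, $t$ is admissible on $E$. The subgroup $1+A^k$ is central and elementary abelian, so by Maschke's theorem $P$ has a $t$-invariant direct complement in $E$. Hence $t$ is admissible on $P$, and the induction is complete.

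Finally, let $x$ be an arbitrary $q$-automorphism of a $p$-group $P$, and let $\langle x\rangle\wr C_q$ act on the direct product of $q$ copies of $P$. The cyclic shift has order $q$, so it is admissible. Its normal closure contains $(x,x^{-1},1,\dots,1)$, and Lemma \ref{rules} shows that $x$ is admissible on $P$. Thus every semidirect product of a $p$-group by a $q$-group lies in $\Ff$.
\end{proof}

\section{Fitting classes generated by groups with abelian nilpotent residual}\label{fittingsection}

To descend from a Lockett closure to the class itself we use the transfer homomorphisms of Laue, Lausch and Pain \cite{LLP}. That such homomorphisms suffice is the theme of Berger's work \cite{Berger}. In our situation there is a short direct proof, modelled on the abelian groups introduced in \cite{Lausch,BC75}, and we include it.

For a non-trivial group $U$ of prime power order, put
\[
\Aut_0(U)=\Aut(U)'\,\langle\alpha\in\Aut(U)\mid[U,\alpha]\neq U\rangle,\qquad\Delta(U)=\Aut(U)/\Aut_0(U).
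\]
If $U$ is a $p$-group, then every $p$-automorphism lies in $\Aut_0(U)$, so $\Delta(U)$ has order prime to $p$. Let $\Delta$ be the direct sum of the groups $\Delta(U)$, one for each isomorphism type of $U$.

Given a nilpotent group $P$, choose an isomorphism $\iota_X\colon U\to X$ for each subgroup $X\cong U$ of $P$. For $\alpha\in\Aut(P)$ define
\[
\theta_U(\alpha)=\prod_X\big[\iota_{\alpha X}^{-1}\circ\alpha\circ\iota_X\big]\in\Delta(U).
\]
As $\Delta(U)$ is abelian, this is a homomorphism and does not depend on the choices. An orbit of $\langle\alpha\rangle$ of length $n$ through $X$ contributes the class of $\alpha^n|_X$. Together the $\theta_U$ form a homomorphism $\theta\colon\Aut(P)\to\Delta$.

\begin{lemma}\label{transfer}
If $R$ is an $\alpha$-invariant subgroup of $P$ containing $[P,\alpha]$, then $\theta(\alpha)=\theta(\alpha|_R)$.
\end{lemma}
\begin{proof}
If $X\not\leq R$ lies in an orbit of length $n$, then $[X,\alpha^n]\leq X\cap R\neq X$. Such an orbit contributes nothing.
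\end{proof}

For an element $g$ of a group $G$, we write $\theta(g)$ for the value of $\theta$ on conjugation by $g$ on the Fitting subgroup $F(G)$. If $g$ lies in a normal subgroup $H$ of $G$, then $[F(G),g]\leq F(G)\cap H=F(H)$. Hence $\theta(g)$ may be computed in either $H$ or $G$.

\begin{proposition}\label{invariants}
Let $\Ff$ be a Fitting class, $q$ a prime in its characteristic, and $\rho$ a set of primes different from $q$ such that $\Sf_p\Sf_q\subseteq\Ff^*$ for all $p\in\rho$. Let $x$ and $x'$ be $q$-automorphisms of nilpotent $\rho$-groups $P$ and $P'$ with $\theta(x)=\theta(x')$. If $x'$ is admissible with respect to $\Ff$, then so is $x$.
\end{proposition}
\begin{proof}
By a \emph{pair} we mean a nilpotent $\rho$-group with a $q$-automorphism. Let $\Lambda$ be the abelian group generated by the isomorphism classes $\{P,x\}$ of pairs, subject to the relations
\begin{enumerate}
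\item[(a)] $\{P,xy\}=\{P,x\}+\{P,y\}$ if $\langle x,y\rangle$ is a $q$-group;
\item[(b)] $\{P,x\}=\{R,x|_R\}$ if $R$ is $x$-invariant and contains $[P,x]$.
\end{enumerate}
By Lemma \ref{transfer}, $\theta$ induces a homomorphism $\Lambda\to\Delta$. We first show that it is injective.

By (a) and (b), $\{P,x\}$ is the sum of the pairs given by the Sylow subgroups of $P$. So $\Lambda$ is the union of the subgroups $\Lambda_n$ generated by the pairs of prime power order at most $n$, and $\Lambda_1=0$. Let $\xi\in\Lambda_n$, with $n>1$ and $\theta(\xi)=1$. It suffices to prove that $\xi\in\Lambda_{n-1}$, and we may assume that $n$ is a prime power. For each isomorphism type $U$ of order $n$ that occurs, choose a Sylow $q$-subgroup $\Sigma_U$ of $\Aut(U)$. By Sylow's theorem and (a),
\[
\xi\equiv\sum_U\{U,x_U\}\pmod{\Lambda_{n-1}}
\]
for some $x_U\in\Sigma_U$. Now $\theta_U(\xi)$ is the class of $x_U$ in $\Delta(U)$, so $x_U\in\Sigma_U\cap\Aut_0(U)$.

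The condition $[U,\alpha]\neq U$ passes to the powers and the conjugates of $\alpha$. Hence $\Sigma_U\cap\Aut_0(U)$ is generated by $\Sigma_U\cap\Aut(U)'$ and the elements $y\in\Sigma_U$ with $[U,y]\neq U$. For the latter, $\{U,y\}\in\Lambda_{n-1}$ by (b). By the focal subgroup theorem, $\Sigma_U\cap\Aut(U)'$ is generated by elements $y^{-1}y'$ with $y,y'\in\Sigma_U$ conjugate in $\Aut(U)$, and for these $\{U,y^{-1}y'\}=0$. Thus $\xi\in\Lambda_{n-1}$, as required.

Next, write $(P,x)\sim(P',x')$ if $(x,x'^{-1})$ is admissible on $P\times P'$ with respect to $\Ff$. For every pair we have $P\rtimes\langle x\rangle\in\Ff^*$, by the hypothesis and Lemma \ref{rules}(3). So $\sim$ is reflexive by Theorem \ref{lockett}. It is clearly symmetric, and it is transitive because
\[
(x,x'^{-1},1)(1,x',x''^{-1})=(x,1,x''^{-1}).
\]
By Lemma \ref{rules}(3), the equivalence classes form an abelian group under direct products, in which $(P,x^{-1})$ is inverse to $(P,x)$. Relation (a) holds in this group, since
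\[
(xy,x^{-1},y^{-1})=(x,x^{-1},1)(y,1,y^{-1})
\]
is admissible on $P\times P\times P$. Relation (b) holds by reflexivity and Lemma \ref{rules}(2). Therefore pairs which are equal in $\Lambda$ are equivalent.

For the two pairs in the statement, it follows that $(x,x'^{-1})$ is admissible. If $x'$ is admissible, then so is $(x,1)=(x,x'^{-1})(1,x')$, and hence so is $x$.
\end{proof}

Let $\pi$ be a set of primes, and $\Gamma$ a set of ordered pairs of distinct primes in $\pi$. We write $\Mf(\pi,\Gamma)$ for the class of metanilpotent $\pi$-groups $H$ whose $q$-elements centralise $O_p(H)$ whenever $p\neq q$ and $(p,q)\notin\Gamma$. These classes are familiar from \cite{Hawkes70}.

\begin{lemma}\label{upper}
$\Mf(\pi,\Gamma)$ is a Fitting class, closed under subgroups and quotients.
\end{lemma}
\begin{proof}
The metanilpotent $\pi$-groups form such a class, so it suffices to consider the condition attached to one pair $(p,q)$. Let $H$ be metanilpotent, let $H_0$ be a Hall $\{p,q\}$-subgroup, and let $Q$ be a Sylow $q$-subgroup of $H_0$. Then $QO_p(H)$ is normal in $H_0$. Hence $Q$ centralises $O_p(H)$ if and only if $Q$ is normal in $H_0$, and this property passes to subgroups and quotients.

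Suppose that $H=H_1H_2$ with normal subgroups $H_i$ satisfying the condition. For a $q$-element $x\in H_i$ we have $[O_p(H),x]\leq O_p(H_i)$, so that $[O_p(H),x]=[O_p(H),x,x]=1$. Every Sylow $q$-subgroup of $H$ is generated by such elements.
\end{proof}

Recall that the \emph{nilpotent residual} of a group is its smallest normal subgroup with nilpotent quotient. It is abelian in every metabelian group.

\begin{theorem}\label{generated}
Let $\Gc$ be a non-empty set of finite groups with abelian nilpotent residual. Let $\pi$ be the set of primes dividing their orders, and $\Gamma$ the set of pairs $(p,q)$ of distinct primes such that some $G\in\Gc$ has a $q$-element not centralising $O_p(G)$. Let $\Delta_\Gc$ be the subgroup of $\Delta$ generated by the groups $\theta(G)$, $G\in\Gc$. Then
\[
\Fit(\Gc)^*=\Mf(\pi,\Gamma)\qquad\text{and}\qquad\Fit(\Gc)=\{H\in\Mf(\pi,\Gamma)\mid\theta(H)\leq\Delta_\Gc\}.
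\]
\end{theorem}
\begin{proof}
Write $\Ff=\Fit(\Gc)$ and $\Mf=\Mf(\pi,\Gamma)$. Since $\Gc\subseteq\Mf$, Lemma \ref{upper} and Theorem \ref{lockett} give $\Ff\subseteq\Ff^*\subseteq\Mf$. All three classes have characteristic $\pi$.

For $q\in\pi$ put $\rho_q=\{p\mid(p,q)\in\Gamma\}$, and for $H\in\Mf$ let $P_q(H)$ be the Hall $\rho_q$-subgroup of $F(H)$. Let $x$ be a $q$-element of $H$. The subgroup $F(H)\langle x\rangle$ is subnormal in $H$. It is the semidirect product of the Hall $q'$-subgroup of $F(H)$ by the $q$-group $O_q(H)\langle x\rangle$, and $x$ centralises $O_p(H)$ for $p\notin\rho_q\cup\{q\}$. Lemma \ref{rules} therefore shows that
\begin{equation}\label{membership}
x\in H_\Ff\iff x\text{ is admissible on }P_q(H)\text{ with respect to }\Ff,
\end{equation}
and the same holds for $\Ff^*$. Moreover $\theta(x)$ may be computed on $P_q(H)$. Indeed, $\theta_U(x)=1$ if $U$ is a $q$-group, since $\Delta(U)$ then has order prime to $q$, and also if $U$ is a $p$-group and $x$ centralises $O_p(H)$.

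Let $(p,q)\in\Gamma$, and choose $G\in\Gc$ with a $q$-element $x$ not centralising $O_p(G)$. By \eqref{membership} and Lemma \ref{rules}, $x$ is admissible with respect to $\Ff^*$ on $O_p(G)$, hence on $R=[O_p(G),x]$. As $1\neq R=[R,x]$, the group $R$ lies in the nilpotent residual of $G$, so it is abelian, and $x$ acts non-trivially on it. Theorem \ref{main} gives $\Sf_p\Sf_q\subseteq\Ff^*$. Consequently, by Lemma \ref{rules}(3) and \eqref{membership}, every element of prime power order of a group $H\in\Mf$ lies in $H_{\Ff^*}$. This proves that $\Ff^*=\Mf$.

Since $\theta$ is a homomorphism and is compatible with normal subgroups, the groups $H\in\Mf$ with $\theta(H)\leq\Delta_\Gc$ form a Fitting class. It contains $\Gc$, hence $\Ff$. Conversely, let $H$ be such a group and $x$ a $q$-element of $H$. Taking $q$-parts in $\Delta_\Gc$, we can write $\theta(x)=\theta(x_1)\cdots\theta(x_r)$ with $q$-elements $x_i$ of groups $G_i\in\Gc$. By \eqref{membership} and Lemma \ref{rules}(3), the automorphism $x'=(x_1,\dots,x_r)$ of $P_q(G_1)\times\dots\times P_q(G_r)$ is admissible with respect to $\Ff$, and $\theta(x')=\theta(x)$ by Lemma \ref{transfer}. By Proposition \ref{invariants}, $x$ is admissible on $P_q(H)$, so $x\in H_\Ff$. Hence $H\in\Ff$.
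\end{proof}

Only the isomorphism types $U$ of subgroups of $F(H)$ contribute to $\theta(H)$, so the conditions in the theorem can be checked by a finite computation when $\Gc$ is finite.

\begin{corollary}
There is an algorithm which, given a finite group $G$ with abelian nilpotent residual and a finite group $H$, decides whether $H\in\Fit(G)$.
\end{corollary}

\begin{remark}
Theorem \ref{generated} does not extend to all metanilpotent groups. There are Fitting classes of supersoluble groups which contain non-nilpotent groups \cite{Menth}. Their Lockett closures consist of supersoluble groups too, by Theorem \ref{lockett}, and so contain no class $\Sf_p\Sf_q$ with $p\neq q$.
\end{remark}

We finish by writing out Theorem \ref{generated} for some familiar groups.

\vspace{3mm}

\noindent{\bf The symmetric group of degree three.}
Here $\pi=\{2,3\}$ and $\Gamma=\{(3,2)\}$, so that $\Mf(\pi,\Gamma)=\Sf_3\Sf_2$. The group $\theta(S_3)$ is the summand $\Delta(C_3)\cong C_2$ of $\Delta$. For a $2$-group $U$, the homomorphism $\theta_U$ is trivial on all groups in $\Sf_3\Sf_2$. Hence $\Fit(S_3)^*=\Sf_3\Sf_2$ and
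\[
\Fit(S_3)=\{H\in\Sf_3\Sf_2\mid\theta_U(H)=1\text{ for all $3$-groups $U$ with }|U|\geq9\}.
\]
In particular, for every $G\in\Sf_3\Sf_2$ the class $\Fit(S_3)$ contains the derived subgroup $G'$. It also contains the group $\{(g,h)\in G\times G\mid gh\in G'\}$, which maps onto $G$.

\vspace{3mm}

\noindent{\bf The alternating group of degree four.}
Here $\Gamma=\{(2,3)\}$, and $\theta(A_4)=1$ because $\Delta(C_2)$ and $\Delta(C_2\times C_2)$ are trivial. Thus
\[
\Fit(A_4)=\{H\in\Sf_2\Sf_3\mid\theta(H)=1\}.
\]
By Proposition \ref{invariants}, this is the smallest Fitting class with Lockett closure $\Sf_2\Sf_3$.

\vspace{3mm}

\noindent{\bf Dihedral groups.}
Let $G$ be dihedral of order $2p^n$, with $p$ odd and $n\geq1$. For each $i\geq1$ we have $\Delta(C_{p^i})\cong\F_p^{\times}$, and a reflection has $\theta_{C_{p^i}}=-1$ for $i\leq n$. So $\Fit(G)$ consists of the groups $H\in\Sf_p\Sf_2$ such that, for all $g\in H$,
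\[
\theta_{C_p}(g)=\theta_{C_{p^2}}(g)=\dots=\theta_{C_{p^n}}(g)\in\{1,-1\},
\]
and $\theta_U(g)=1$ for every other $p$-group $U$. For fixed $p$ these classes are pairwise incomparable, and they all have the Lockett closure $\Sf_p\Sf_2$.

\end{document}
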